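\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\der}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
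\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Boundedness of the order of invariant operators]{A criterion for the boundedness of the order of invariant operators for transitive Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all transitive Lie superalgebras of formal vector fields for which invariant differential operators of any given arity have bounded order. This solves a problem posed by Grozman, Leites and Shchepochkina. The order is bounded if and only if the characteristic variety of the even part spans the even cotangent space, and in that case $r$-linear operators have order $O(r^2)$, uniformly in the fibres. For a simple Lie superalgebra with a maximal open subalgebra as stabilizer, the condition says that the stabilizer is invariant under inner automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

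The only linear differential operator of positive order between irreducible tensor fields that commutes with all changes of coordinates is the exterior differential. This follows from the work of Rudakov \cite{R}, who reduced the question to a search for \emph{singular vectors} in induced modules. Grozman \cite{Gr} classified the bilinear operators, and Feigin and Fuchs \cite{FF} the skew-symmetric multilinear operators on the line.

No classification is known in general arity, but Kirillov \cite{Ki} proved that the order is bounded once the dimension and the arity are fixed. \v{C}ap and Slov\'ak \cite[Lemma 1.6]{CS} showed that the multilinear operators between fixed natural vector bundles form a finite-dimensional space. Recently Chen, Su, Wu and Xiao \cite{CSWX} obtained the bound $r^2-r+1$ for $r$-linear operators on densities on the line.

On supermanifolds the picture is less uniform. For the exceptional Lie superalgebra $E(5,10)$ with its consistent grading, Brilli \cite{Br} bounded the degree of singular vectors in Verma modules by restricting them to the even part. Cantarini, Caselli and Kac \cite{CCK} proved a bound of the same kind for $E(3,8)$. On the other hand, computations of Kochetkov and of Grozman, Leites and Shchepochkina show that Kirillov's theorem fails for some gradings of exceptional Lie superalgebras. This led the latter authors to the following problem \cite[\S1.3, $2^\circ$]{GLS}:
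\begin{quote}
Figure out the conditions when the dimension of the space of invariant operators is bounded.
\end{quote}
They conjectured that boundedness holds for all series of simple vectorial Lie superalgebras in their standard gradings.

Let us describe the setting. A transitive Lie superalgebra of formal vector fields is the same as a linearly compact Lie superalgebra $L$ with an open subalgebra $L_0$, the stabilizer of the origin, that contains no nonzero ideal. An $L_0$-module $V$ defines a module of fields $T(V)$. An \emph{invariant operator} is a morphism of $L$-modules $T(V_1)\otimes\dots\otimes T(V_r)\to T(V_0)$ of finite order.

We solve the problem for every such pair $(L,L_0)$, with no assumption of simplicity and no grading. Call $L_0$ \emph{saturated} if it contains every even element of $L$ that preserves an open subspace of the even part of $L_0$. Theorem \ref{main} gives the following alternative.
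\begin{itemize}
\item If $L_0$ is saturated, then $r$-linear invariant operators have order at most $Cr^2$. This holds for fields with any fixed jet order of the transformation law, and $C$ does not depend on the fibres.
\item If $L_0$ is not saturated, then in every large arity there are invariant operators of arbitrarily high order on the sections of a single line bundle.
\end{itemize}
The conjecture of \cite{GLS} is a special case. The exponent $2$ cannot be lowered in general, as the Wronskian shows. We make no attempt to optimize $C$.

The bound is obtained as follows. Saturation forces the characteristic covectors of the even part to span. For each such covector $\xi$ we construct a family of elements of $L$ that depends on a function $g$ of the single variable $\xi(x)$. If $g$ is locally constant to high order at the positions of all $r$ arguments, the fibres drop out of the invariance equation. Filtering by the odd degree, as in \cite{Br}, then removes the odd variables. What is left is a problem on the line with no parameters. Polynomials $g$ whose coefficients depend on the positions of the arguments are also used in \cite{CSWX}, and our induction by restriction to hyperplanes follows \cite{FKK,CSWX}. Characteristic varieties were used by Kac \cite{K} to find invariant maximal subalgebras.

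Section \ref{secNot} fixes the notation. Section \ref{secChar} relates saturation to the characteristic variety. The one-variable families are constructed in Section \ref{secWave}, and the problem on the line is solved in Section \ref{secLine}. The bound is proved in Section \ref{secBound}. Section \ref{secConv} contains the converse, the criterion, and its consequences for graded and simple Lie superalgebras.

\section{Transitive Lie superalgebras, invariant operators and notation}\label{secNot}

The ground field is $\C$. Throughout, $L$ is a linearly compact Lie superalgebra and $L_0$ is a \emph{fundamental} subalgebra, that is, an open subalgebra containing no nonzero ideal of $L$. We put
\[
\dim L/L_0=(m|n),\qquad \fl=L_{\bar0},\qquad \fh=\fl\cap L_0,\qquad \fd=\fl/\fh .
\]
The \emph{standard filtration} is given by $L_j=L$ for $j<0$ and $L_{j+1}=\{b\in L_j\mid [L,b]\subset L_j\}$ for $j\ge0$. The $L_j$ are open, their intersection is zero, and $[L_i,L_j]\subset L_{i+j}$.

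We often use \emph{Chevalley's principle} \cite{Gu}: in a linearly compact space, an open subspace that contains the intersection of a descending sequence of closed subspaces contains one of them.

An $L_0$-module $V$, of any dimension, has \emph{height} $\le k$ if $L_kV=0$. Set
\[
T(V)=\Hom_{U(L_0)}(U(L),V),\qquad M(V)=U(L)\otimes_{U(L_0)}V .
\]
Fields with fibre of height $\le1$ are \emph{tensor fields}. Larger heights allow the transformation law to involve higher jets. A field vanishes to order $j$ at the origin if it is zero on all products of fewer than $j$ elements of $L$.

\begin{defin}
An \emph{invariant $r$-linear operator of order $\le N$} is a morphism of $L$-modules $D:T(V_1)\otimes\dots\otimes T(V_r)\to T(V_0)$ such that $D(\varphi_1\otimes\dots\otimes\varphi_r)(1)=0$ whenever the orders of vanishing of the $\varphi_i$ add up to more than $N$.
\end{defin}

\begin{rem}\label{dual}
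For finite-dimensional fibres $T(V)$ is dual to $M(V^*)$. By Frobenius reciprocity, invariant operators then correspond to $L_0$-morphisms
\[
V_0^*\longrightarrow M(V_1^*)\otimes\dots\otimes M(V_r^*).
\]
The order is the largest total PBW degree of a vector in the image. Call a vector \emph{singular} if $L_1$ kills it. A singular vector generates a finite-dimensional $L_0$-module of height $\le 1$. So the orders of the operators from given fields to tensor fields are bounded if and only if the singular vectors form a finite-dimensional space.
\end{rem}

We need the usual description of $T(V)$ in coordinates (see \cite{Bl} for Lie algebras). Choose even elements $e_1,\dots,e_m$ and odd elements $f_1,\dots,f_n$ forming a basis of $L$ modulo $L_0$. With even variables $x_\alpha$ and odd variables $\theta_\beta$, put
\[
\sigma_0=\exp(x_1e_1)\cdots\exp(x_me_m),\qquad
\sigma=\exp(\theta_1f_1)\cdots\exp(\theta_nf_n)\,\sigma_0 .
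\]
The map $\varphi\mapsto\varphi(\sigma)$ identifies $T(V)$ with $V[[x,\theta]]$. As $y$ runs over the coordinates, the elements $(\der_y\sigma)\sigma^{-1}\in L[[x,\theta]]$ form a basis modulo $L_0[[x,\theta]]$. So for $b\in L$ we can write uniquely
\[
\sigma b\sigma^{-1}=\sum_y b^y\,(\der_y\sigma)\sigma^{-1}+b^{v},\qquad b^y\in\C[[x,\theta]],\quad b^v\in L_0[[x,\theta]].
\]
Fix $k\geq1$. On every $T(V)$ with $V$ of height $\le k$, the element $b$ acts as $\hat b=\sum_yb^y\der_y+b^v$. This gives a homomorphism
\[
L\longrightarrow\cW=W(m|n)\ltimes(L_0/L_k)[[x,\theta]],\qquad b\longmapsto\hat b,
\]
where $W(m|n)$ is the Lie superalgebra of all formal vector fields.

We grade $\cW$ by the \emph{even degree}: $\deg x_\alpha=1$, $\deg\der/\der x_\alpha=-1$, and $\theta_\beta$, $\der/\der\theta_\beta$, $L_0/L_k$ have degree $0$. The component of degree $d$ of $\gamma\in\cW$ is written $[\gamma]_d$. We call $\gamma$ \emph{polynomial} if it has finitely many nonzero components. If $\hat b$ has only components of positive degree, then $b\in L_k$. Restriction to $\theta=0$ gives a homomorphism $\rho:\cW_{\bar0}\to W_m=W(m|0)$.

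\begin{rem}\label{Phi}
Let $\fk=\fl\cap L_{k+n}$. Conjugation by $\exp(\theta_1f_1)\cdots\exp(\theta_nf_n)$ maps $\fk$ into $L_k[\theta]$. Hence there is a $\C[[x]]$-linear map $\Phi:(\fl/\fk)[[x]]\to\cW_{\bar0}$ with
\[
\hat b=\Phi(\sigma_0b\sigma_0^{-1}\bmod\fk)\qquad(b\in\fl).
\]
The kernel of $\rho\Phi$ is $(\fh/\fk)[[x]]$.
\end{rem}

\begin{defin}
The subalgebra $L_0$ is \emph{saturated} if every $a\in\fl$ such that $[a,J]\subset J$ for some open subspace $J\subset\fh$ belongs to $\fh$.
\end{defin}

\begin{ex}\label{nil}
If $a\in\fl$ and $(\ad a)^{s+1}=0$, then $\sum_i(\ad a)^i(\fl\cap L_s)$ is an open subspace of $\fh$ preserved by $a$. So a saturated subalgebra contains all even elements with nilpotent adjoint action. For instance, grade $W(1|2)$ by $\deg x=1$, $\deg\theta_1=\deg\theta_2=0$. Its nonnegative part is not saturated, because it does not contain $\theta_1\theta_2\,\der/\der x$.
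\end{ex}

\section{Preliminaries on characteristic varieties}\label{secChar}

Let $\fii$ be the largest ideal of $\fl$ contained in $\fh$, and put $\bar\fl=\fl/\fii$ and $\bar\fh=\fh/\fii$. Thus $\bar\fl$ is the Lie algebra of vector fields that $\fl$ induces on the underlying even manifold. Let $\bar\fl_j$ be the standard filtration of $(\bar\fl,\bar\fh)$, and let
\[
\fs_j=\bar\fl_j/\bar\fl_{j+1}\subset S^{j+1}\fd^*\otimes\fd\qquad(j\ge-1).
\]
Elements of $\fd$ act on $\fs=\bigoplus\fs_j$ by commuting operators of degree $-1$. The graded dual $\fs^*$ is an $S(\fd)$-module generated by $\fs_{-1}^*$.

\begin{defin}
The \emph{characteristic variety} $\Xi\subset\fd^*$ is the support of the $S(\fd)$-module $\fs^*$. A nonzero covector $\xi$ lies in $\Xi$ if and only if there is $0\ne t\in\fd$ with $\xi^{j+1}\otimes t\in\fs_j$ for all $j$.
\end{defin}

We shall also compute $\Xi$ from another filtration. Let $\fk$ be an open ideal of $\fh$, and define
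\[
F^j=\fl\quad(j<0),\qquad F^0=\fk,\qquad F^{j+1}=\{b\in F^j\mid[\fl,b]\subset F^j\}\quad(j\ge0).
\]
These subspaces are open and $\fh$-stable. Let $\fg=\bigoplus_{j\ge-1}\fg_j$ be the associated graded space. Let $\bar\fg$ be the graded space of the image filtration $\bar F^j$ on $\bar\fl$. Again $\fd$ acts by commuting operators of degree $-1$, and $\bar\fg^*$ is an $S(\fd)$-submodule of $\fg^*$.

\begin{lem}\label{support}
The module $\fg^*$ is finitely generated, and the support of $\bar\fg^*$ is $\Xi$.
\end{lem}

\begin{proof}
For $j\ge0$ the map $\fg_j\to\Hom(\fd,\fg_{j-1})$ is injective. So $\fg_{-1}^*$ generates $\fg^*$, and the submodule $\bar\fg^*$ is generated in degrees at most some $c_0$.

By induction $\bar F^j\subset\bar\fl_j$. For an inclusion in the other direction, let $G_j\subset\bar\fl^*$ be the annihilator of $\bar F^{j+1}$. Then $G_{j+1}=G_j+\sum_\alpha e_\alpha G_j$ for $j\ge c_0$. The space $G_{c_0}$ kills some $\bar\fl_c$, so $G_{c_0+j}$ kills $\bar\fl_{c+j}$. Hence the two filtrations of $\bar\fl$ differ by a bounded shift.

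Let $P\in S^d(\fd)$, and lift it to a combination $\tilde P$ of products of $d$ operators $\ad e_\alpha$. For either filtration, $P$ is nilpotent on the graded space if and only if some power $\tilde P^s$ lowers the filtration by at most $sd-1$. Then $\tilde P^{si}$ lowers it by at most $sdi-i$, so this property is unaffected by a bounded shift. Thus the annihilators of $\fs^*$ and $\bar\fg^*$ have the same radical.
\end{proof}

We use the following form of the theorems of Cartan and Guillemin \cite{Gu}. See \cite[Theorem 1.4]{CK} and \cite[Section 6]{BDK}.

\begin{theo}\label{CG}
Let $\mathfrak a$ be a linearly compact Lie algebra that has a fundamental subalgebra and no nonzero abelian ideal. Then $\mathfrak a$ has closed ideals $J_1,\dots,J_q$ such that $\mathfrak a\to\bigoplus_i\Der J_i$ is injective. Each of them has the form
\[
J=S\,\widehat\otimes\,\C[[y_1,\dots,y_e]],\qquad
\Der J=(\Der S)\,\widehat\otimes\,\C[[y]]+1\otimes W_e,
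\]
with $S$ simple. Either $S$ is finite-dimensional, or it is one of the Lie algebras $W_d,S_d,H_d,K_d$ and $\Der S\subset W_d$.
\end{theo}

\begin{prop}\label{span}
If $L_0$ is saturated, then $\Xi$ spans $\fd^*$.
\end{prop}

\begin{proof}
We may assume $m>0$. The subalgebra $\bar\fh\subset\bar\fl$ is saturated as well. An element $a$ of an abelian ideal satisfies $(\ad a)^2=0$, so it lies in $\bar\fh$ by Example \ref{nil}. Hence $\bar\fl$ has no nonzero abelian ideal, and Theorem \ref{CG} applies.

Let $J$ be one of the ideals $J_i$. If $S$ is infinite-dimensional, regard $J$ and $\Der J$ as vector fields on $\C^{d+e}$. If $S$ is finite-dimensional, put $d=0$ and regard $J$ as $S$-valued functions on $\C^e$. Let $J^{(j)}$ consist of the elements that vanish to order at least $j$. In both cases a derivation $\delta$ has a value $\delta(0)\in\C^{d+e}$. It maps $J^{(j+1)}$ to $J^{(j)}$, and it acts on leading terms as the derivative along $\delta(0)$.

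For a generic linear form $\ell$ on $\C^{d+e}$ there is a vector $t\neq0$ with the following property:
\begin{equation}\label{lead}
\text{for all }j\ge1,\ \ \ell^jt\text{ is the leading term of some }b_j\in J^{(j)}.
\end{equation}
This is clear for $W_d$ and for finite-dimensional $S$. For $S_d$ take $t\in\C^d$ with $\ell(t)=0$. For $H_d$ and $K_d$ take the field with generating function $\ell^{j+1}/(j+1)$.

Let $a\in\bar\fl\setminus\bar\fh$. We claim that $a(0)\ne0$ for at least one $J_i$. Otherwise $\ad a$ preserves every $J_i^{(j)}$, and hence every subspace
\[
N_j=\{b\in\bar\fl\mid[b,J_i]\subset J_i^{(j)}\text{ for all }i\}.
\]
The subspace $N_j$ is open: it contains $\bar\fl_{l+1}$ as soon as $\bar\fl_l\cap J_i\subset J_i^{(j)}$ for all $i$. Since $\bigcap N_j=0$, some $N_j$ lies in $\bar\fh$. This contradicts saturation.

Fix $J$ with $a(0)\neq0$, and choose $\ell$ as in \eqref{lead} with $\ell(a(0))\ne0$. Then $(\ad a)^jb_j\notin J^{(1)}$ for all $j$. There is $c$ with $J^{(c)}\subset\bar\fh$, and by induction $J^{(c+j)}\subset\bar\fl_j$.

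Suppose that the class of $a$ in $\fd$ vanishes on $\Xi$. By the Nullstellensatz there is $s$ such that $(\ad a)^s\,\bar\fl_j\subset\bar\fl_{j-s+1}$ for all $j$. So
\[
(\ad a)^{si}b_{si}\in\bar\fl_{i-c}\cap J .
\]
For large $i$ the right side lies in $J^{(1)}$, a contradiction. Thus no nonzero element of $\fd$ vanishes on $\Xi$.
\end{proof}

\section{Elements depending on a function of one variable}\label{secWave}

We view $\xi\in\fd^*$ as the linear function $\sum\xi_\alpha x_\alpha$, where $\xi_\alpha=\xi(e_\alpha)$. A characteristic covector gives elements of $\fl$ whose vector fields have leading term $\xi^jt$. We need to know how they act on the fibres. The next proposition chooses them so that this action is given, in each degree, by a differential operator in the function $\xi^j$.

\begin{prop}\label{wave}
Fix $k\geq 1$ and $0\ne\xi\in\Xi$. There are integers $j_0$ and $p_0\geq 0$, elements $a_j\in\fl\cap L_k$ for $j\ge j_0$, and polynomial elements $\gamma_p\in\cW_{\bar0}$ for $p\ge-p_0$, such that
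\begin{equation}\label{waveeq}
\hat a_j=\sum_{p\ge-p_0}\big[e^{\xi}\gamma_p\big]_{j-1+p}
\end{equation}
and $\rho(\gamma_0)$ is a nonzero constant vector field $t$.
\end{prop}

\begin{proof}
Take $\fk$ as in Remark \ref{Phi}, and the filtration $F^j$ of Lemma \ref{support}. The ideal $\bigcap F^j$ of $\fl$ lies in $\fk$, so its elements have zero image in $\cW$. We work modulo this ideal and fix a splitting of the filtration. This identifies $\fl$ with $\prod_j\fg_j$ as a topological vector space.

\emph{Step 1: a formal solution.} Put $\omega_\alpha=(\der\sigma_0/\der x_\alpha)\sigma_0^{-1}$, so that $\omega_\alpha(0)=e_\alpha$. The connection
\[
\nabla=\sum_\alpha dx_\alpha\,(\der/\der x_\alpha-\ad\omega_\alpha)
\]
on $\fl[[x]]$ is flat, and its flat sections are the series $\sigma_0b\sigma_0^{-1}$ with $b\in\fl$. Give $x^\beta\otimes\fg_j$ the weight $|\beta|+j$. Then $\nabla=\sum_{p\ge0}\nabla_p$, where $\nabla_p$ raises the weight by $p-1$ and has coefficients that are polynomials in $x$ of degree $\le p$. The term $\nabla_0$ is $\sum dx_\alpha(\der/\der x_\alpha-e_\alpha)$, with $e_\alpha\in\fd$ acting on $\fg$.

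Let $E=e^\xi\C[x]$. With $e_\alpha$ acting as $\der/\der x_\alpha$, this is the injective hull of the one-dimensional $S(\fd)$-module at $\xi$. Each $\nabla_p$ acts on differential forms with coefficients in
\[
\mathcal E=\prod_j\fg_j\otimes E=\Hom_\C(\fg^*,E).
\]
The complex defined by $\nabla_0$ is the Koszul complex computing $\Ext_{S(\fd)}(\fg^*,E)$. So it is exact in positive degrees.

By Lemma \ref{support} there is a nonzero homomorphism $\bar\fg^*\to E$. Extend it to a homomorphism $B_0:\fg^*\to E$, so that $\nabla_0B_0=0$. We now solve successively
\begin{equation}\label{rec}
\nabla_0B_p=-\sum_{q<p}\nabla_{p-q}B_q,\qquad B_p\in\mathcal E .
\end{equation}
This is possible because the right side is $\nabla_0$-closed, by $\nabla^2=0$ and the earlier equations.

For $j\geq-1$ let $b_j\in\fl[[x]]$ be the sum over $p\geq 0$ of the components of weight $j+p$ of the Taylor series of $B_p$. By \eqref{rec} we have $\nabla b_j=0$. Thus $b_j=\sigma_0a_j\sigma_0^{-1}$, where $a_j=b_j(0)$.

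Write the component of $B_p$ in $\fg_{-1}\otimes E=(\fl/\fk)\otimes E$ as $e^\xi\beta_p$. Then $b_j\bmod\fk$ is the sum of the components of degree $j+p+1$ of the series $e^\xi\beta_p$. Write $\Phi=\sum_{d\ge0}\Phi_d$, where $\Phi_d$ is $\C[[x]]$-linear and maps $\fl/\fk$ to elements of degree $d-1$. We obtain
\begin{equation}\label{prewave}
\hat a_j=\sum_{p\ge0}\big[e^\xi\gamma_p\big]_{j+p},\qquad \gamma_p=\sum_{d\le p}\Phi_d(\beta_{p-d}),
\end{equation}
and each $\gamma_p$ is polynomial.

\emph{Step 2: some $\rho(\gamma_p)$ is nonzero.} Otherwise $b_j\in\fh[[x]]$ for all $j$, by Remark \ref{Phi}. This means that all ordered monomials in the $\ad e_\alpha$ send $a_j$ into $\fh$. By the PBW theorem $a_j\in\fii$, so $b_j\in\fii[[x]]$. Taking the component of lowest weight $j$, for all $j$, we find that $B_0$ has zero image in $\prod_j\bar\fg_j\otimes E$. This contradicts the choice of $B_0$.

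\emph{Step 3: normalization.} Let $p_0$ be the least index with $\rho(\gamma_{p_0})\ne0$. Put $a_j'=[e_\alpha,a_{j+1}]-\xi_\alpha a_j$, and let $\epsilon_d=[\hat e_\alpha]_d$. The sequence $a'_j$ again has an expansion of the form $\sum_p[e^\xi\gamma'_p]_{j+p}$, with the polynomial elements
\[
\gamma_p'=\sum_{d+q+1=p}\big(\epsilon_d(\xi)\,\gamma_q+[\epsilon_d,\gamma_q]\big)-\xi_\alpha\gamma_p .
\]
Since $\rho(\epsilon_{-1})=\der/\der x_\alpha$, we have $\rho(\gamma'_p)=0$ for $p<p_0$, and $\rho(\gamma'_{p_0})=\der\rho(\gamma_{p_0})/\der x_\alpha$. After finitely many such replacements $\rho(\gamma_{p_0})$ becomes a nonzero constant field. A shift of the indices turns \eqref{prewave} into \eqref{waveeq}. For large $j$ all components of $\hat a_j$ have positive degree, so $a_j\in L_k$.
\end{proof}

\section{Two estimates on the line}\label{secLine}

Let $R=\C[z_1,\dots,z_s]$, and put $z_0=0$. For $G\in R[z]$, primes and $G^{(l)}$ denote derivatives in $z$. For $\mathbf k=(k_0,\dots,k_s)\in\mathbb N^{s+1}$ let $|\mathbf k|=\sum k_j$ and
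\[
\cG_{\mathbf k}=\Big\{G\in R[z]\ \Big|\ G(0)=0,\ \ \prod_{j=0}^s(z-z_j)^{k_j}\text{ divides }G'\Big\}.
\]
The divisibility says that $G^{(l)}(z_j)=0$ for $1\le l\le k_j$ and all $j$. To a polynomial $G$ with $G(0)=0$ we attach the vector field
\[
v_G=\sum_{i=1}^sG(z_i)\,\frac{\der}{\der z_i}.
\]
Such fields are familiar from the theory of quasi-invariants and multiarrangements \cite{BM,FWY}. They are tangent to all hyperplanes $z_i=z_j$, $0\le i<j\le s$.

A \emph{root monomial} is, up to sign, a product of forms $z_i-z_j$ with $i\neq j$, repetitions allowed. If $\Delta$ is a root monomial, then $\Div(\Delta v_G)\in\Delta R$.

\begin{lem}\label{line1}
Let $\mathbf K$ have positive entries, and let $\Delta$ be a root monomial. Let $u$ be a nonzero linear functional on $\Delta R$, concentrated in degree $\deg\Delta+\nu$. Suppose that $u(\Div(\Delta v_G))=0$ for all $G\in\cG_{\mathbf K}$. Then
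\[
\nu\le s|\mathbf K|+\binom s2 .
\]
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. For $H\in\cG_{\mathbf K}$ and $w=v_H$ write $\mathcal L_w\psi=\Div(\psi w)$. Since $\cG_{\mathbf K}$ is an $R$-module, the hypothesis says that $u$ kills all the spaces $\mathcal L_w(\Delta R)$.

\emph{Step 1: a new functional.} Put $U(G)=u(\Div(\Delta v_G))$. For homogeneous $\varphi\in R$, Euler's identity gives
\[
U(\varphi z)=(s+\deg\Delta+\deg\varphi)\,u(\Delta\varphi).
\]
So $U$ is nonzero on $\cG_{\mathbf 0}$, while it is zero on $\cG_{\mathbf K}$. Raising the entries one at a time, we find $\mathbf k$ and $i$ with the following property. If $\mathbf k^+$ is obtained from $\mathbf k$ by adding $1$ to $k_i$, then $\mathbf k^+\le\mathbf K$ entrywise, $U(\cG_{\mathbf k})\ne0$ and $U(\cG_{\mathbf k^+})=0$.

Let
\[
\Delta_1=\Delta\prod_{j\ne i}(z_i-z_j)^{k_j},\qquad Q=\prod_{j\ne i}(z_i-z_j),\qquad \pi(G)=\Delta\,G^{(k_i+1)}(z_i),
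\]
where $j$ runs from $0$ to $s$. If $G'=h\prod_j(z-z_j)^{k_j}$, then $\pi(G)=k_i!\,\Delta_1h(z_i)$. So $\pi$ maps $\cG_{\mathbf k}$ onto $\Delta_1R$ with kernel $\cG_{\mathbf k^+}$. Therefore $U=u_1\circ\pi$ on $\cG_{\mathbf k}$, for a nonzero functional $u_1$ on $\Delta_1R$ concentrated in degree $\deg\Delta_1+\nu-|\mathbf k|$.

The polynomial $G=\varphi\prod_j(z-z_j)^{k_j+1}$ lies in $\cG_{\mathbf k}$ and has $v_G=0$. Hence
\begin{equation}\label{killQ}
u_1(Q\Delta_1R)=0 .
\end{equation}

\emph{Step 2: $u_1$ kills $\mathcal L_w(\Delta_1R)$.} Let $w=v_H$ with $H\in\cG_{\mathbf K}$. Take $G\in\cG_{\mathbf k}$, and put $G_1=\Delta G$ and $v=v_{G_1}$. For any two vector fields,
\[
\mathcal L_w(\Div v)=\Div\big([w,v]+(\Div w)v\big).
\]
In our case $[w,v]+(\Div w)v=v_{G_2}$, where
\[
G_2=w(G_1)+HG_1'-v(H)-G_1H'+(\Div w)G_1
\]
and $v,w$ act on the coefficients. The polynomial $G_2$ is divisible by $\Delta$ and vanishes at $z=0$.

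Let $1\le l\le K_j$. Since $H^{(1)},\dots,H^{(l)}$ vanish at $z_j$, Leibniz's rule and the chain rule give
\[
G_2^{(l)}(z_j)=w\big(G_1^{(l)}(z_j)\big)-v\big(H^{(l)}(z_j)\big)+(\Div w)\,G_1^{(l)}(z_j)=\mathcal L_w\big(G_1^{(l)}(z_j)\big).
\]
As $\mathbf k^+\le\mathbf K$, it follows that $G_2/\Delta\in\cG_{\mathbf k}$ and $\pi(G_2/\Delta)=\mathcal L_w\pi(G)$. Consequently
\[
u_1(\mathcal L_w\pi(G))=u(\Div v_{G_2})=u(\mathcal L_w\Div v)=0 .
\]

\emph{Step 3: restriction to a hyperplane.} Multiply $\Delta_1$ by the $s$ linear factors of $Q$, one at a time. By \eqref{killQ} we reach a root monomial $\Delta_2$, of degree $\deg\Delta_1+c$ with $c\le s-1$, and a form $f=z_b-z_a$ with $a<b$, such that
\[
u_1(\Delta_2R)\ne0,\qquad u_1(f\Delta_2R)=0 .
\]
Write $\Delta_2=f^d\Delta_3$ with $\Delta_3$ prime to $f$. Let a bar denote the substitution $z_b=z_a$. The map $\Delta_2\varphi\mapsto\bar\Delta_3\bar\varphi$ identifies $\Delta_2R/f\Delta_2R$ with $\bar\Delta_3\bar R$, and $\bar\Delta_3$ is a root monomial in $s-1$ variables.

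Since $H'(z_a)=H'(z_b)=0$, the polynomial $w(f)=H(z_b)-H(z_a)$ is divisible by $f^2$. Use $f$ and the $z_j$ with $j\ne b$ as coordinates. Then the component $w(f)\,\der/\der f$ of $w$ contributes nothing to the quotient, so $\mathcal L_w$ induces $\mathcal L_{\bar w}$ with $\bar w=v_{\bar H}$.

The polynomials $\bar H$ fill the module $\cG_{\bar{\mathbf K}}$, where $\bar{\mathbf K}$ has the single entry $K_a+K_b$ in place of $K_a$ and $K_b$. In particular $|\bar{\mathbf K}|=|\mathbf K|$. By induction,
\[
\nu-|\mathbf k|-c\le(s-1)|\mathbf K|+\binom{s-1}2 .
\]
Since $|\mathbf k|\le|\mathbf K|$ and $c\le s-1$, the lemma follows.
\end{proof}

The second estimate is commutative. It is a weighted power sum argument of the kind used in \cite[Theorem 3.1]{CSWX}.

\begin{lem}\label{line2}
Let $\eta_1,\dots,\eta_s$ be indeterminates. The ideal of $\C(\eta)[z_1,\dots,z_s]$ generated by the sums $\sum_i\eta_iG(z_i)$ with $G\in\cG_{\mathbf K}$ contains all homogeneous polynomials of degree greater than $s|\mathbf K|+\binom s2$.
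\end{lem}

\begin{proof}
For $0\le h<s$ define $G_h\in\cG_{\mathbf K}$ by $G_h'=z^h\prod_j(z-z_j)^{K_j}$. The polynomial $q_h=\sum_i\eta_iG_h(z_i)$ is homogeneous of degree $|\mathbf K|+h+1$.

Suppose the $q_h$ have a nonzero common zero over the algebraic closure of $\C(\eta)$. Let $c_1,\dots,c_l$ be the distinct nonzero values of its coordinates. Let $y_a\ne0$ be the sum of the $\eta_i$ with $z_i=c_a$. Then $\sum_ay_aG_h(c_a)=0$ for all $h<l$, so the square matrix $(G_h(c_a))$ is singular.

Hence a nonzero combination $G$ of $G_0,\dots,G_{l-1}$ vanishes at $0,c_1,\dots,c_l$. Counting multiplicities, $G$ has at least $|\mathbf K|+l+1$ zeros. Its degree is at most $|\mathbf K|+l$, a contradiction.

So $q_0,\dots,q_{s-1}$ is a regular sequence. The quotient by it has top degree $\sum_h(|\mathbf K|+h)=s|\mathbf K|+\binom s2$.
\end{proof}

\section{Bound on the order of invariant operators}\label{secBound}

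Fix $k\geq 1$. For $0\ne\xi\in\Xi$ choose data as in Proposition \ref{wave}. Let $\gamma$ be the component of degree $d$ of $\gamma_p$, and let $g=z^j/j!$. If $p\le0$, the contribution of $\gamma$ to \eqref{waveeq} is
\begin{equation}\label{term}
g^{(l)}(\xi)\,\gamma,\qquad l=d+1-p\ge0 .
\end{equation}
There are finitely many nonzero such $\gamma$ with $p\le0$. Choose a positive integer $K_\xi\ge j_0$ larger than all the corresponding $l$. It depends only on $L$, $L_0$, $k$ and $\xi$.

\begin{theo}\label{bound}
Suppose that $\Xi$ contains a basis $\mathcal B$ of $\fd^*$. Then every invariant $r$-linear operator between fields with fibres of height $\le k$ has order at most
\[
r(r+1)\sum_{\xi\in\mathcal B}K_\xi+m\binom r2+nr .
\]
\end{theo}

\begin{proof}
Let $D$ be such an operator. Compose it with evaluation at the origin and with a linear functional on $V_0$. We get a functional $u$ on $\bigotimes_iT(V_i)$ that depends on finitely many derivatives and is killed by $L_k$. We may assume $u\ne0$.

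Use variables $x^{(i)},\theta^{(i)}$ for the $i$-th argument. Then $u$ is a functional on polynomials in these variables with coefficients in $V_1\otimes\dots\otimes V_r$, extended to power series by truncation. An even element $b$ acts as $\sum_i\hat b^{(i)}$. Let $N$ be the largest total degree in the $x^{(i)}$ in which $u$ is nonzero, and let $\bar u$ be the part of $u$ of that degree. The degree in the odd variables is at most $nr$, so it suffices to bound $N$.

\emph{Step 1: removing the fibres.} Fix $\xi\in\mathcal B$ and put $z_i=\xi(x^{(i)})$. We use the notation of Section \ref{secLine} with $s=r$ and $\mathbf K=(K_\xi,\dots,K_\xi)$. Let $G\in\cG_{\mathbf K}$ be homogeneous of total degree $e$, and write
\[
G=\sum_{j>K_\xi}c_j(z_1,\dots,z_r)\,\frac{z^j}{j!}.
\]
Let $\varphi$ have even degree $N-e+1$. Since $a_j\in L_k$, we have
\begin{equation}\label{inv}
\sum_ju\big(a_j(c_j\varphi)\big)=0 .
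\end{equation}
The terms of \eqref{waveeq} with index $p$ produce elements of degree $N+p$ in \eqref{inv}. So those with $p>0$ are killed by $u$. A term \eqref{term} with $p\le0$ produces, after summation over $j$,
\[
\sum_{i=1}^r\Big(\gamma^{(i)}\big(G^{(l)}(z_i)\varphi\big)-\gamma^{(i)}(z_i)\,G^{(l+1)}(z_i)\,\varphi\Big).
\]
Here $\gamma^{(i)}(z_i)$ is the derivative of $z_i$ along the vector field part of $\gamma^{(i)}$. The second summand is always zero, and the first is zero unless $l=0$. But $l=0$ forces $p=0$ and $d=-1$. Thus, with $\gamma=[\gamma_0]_{-1}$,
\begin{equation}\label{inv2}
\bar u\Big(\sum_i\gamma^{(i)}\big(G(z_i)\varphi\big)\Big)=0 .
\end{equation}
As $\bar u$ is homogeneous, this holds for all $G\in\cG_{\mathbf K}$ and all $\varphi$.

\emph{Step 2: removing the odd variables.} The element $\gamma$ has degree $-1$ and $\rho(\gamma)=t$. So $\gamma-t$ is a combination of the $\der/\der x_\alpha$ whose coefficients are polynomials in $\theta$ without constant term.

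Choose a monomial $\mu$ in the $\theta^{(i)}$ and a vector $v\in\bigotimes V_i$ such that $u_0(f)=\bar u(f\mu v)$ is a nonzero functional on $\C[x^{(1)},\dots,x^{(r)}]$. Take $\mu$ of the largest possible degree. This choice does not depend on $\xi$. Since $\gamma-t$ raises the odd degree, \eqref{inv2} gives
\begin{equation}\label{inv3}
u_0\Big(\sum_it^{(i)}\big(G(z_i)f\big)\Big)=0\qquad\text{for all }f\text{ and all }G\in\cG_{\mathbf K}.
\end{equation}

\emph{Step 3: the degree in the direction $\xi$.} We claim that $u_0$ vanishes on the ideal $(z_1,\dots,z_r)^{B_\xi+1}$, where
\[
B_\xi=r(r+1)K_\xi+\binom r2 .
\]

Suppose first that $\xi(t)\ne0$. Choose linear coordinates $(z,y)$ with $z=\xi$ and $t$ proportional to $\der/\der z$. For each monomial $\kappa$ in the $y^{(i)}$, the functional $f\mapsto u_0(f\kappa)$ on $R$ is homogeneous. By \eqref{inv3} it kills $\Div v_G$ for all $G\in\cG_{\mathbf K}$. The claim follows from Lemma \ref{line1} with $\Delta=1$.

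Now suppose that $\xi(t)=0$. Choose linear coordinates $(z,w,y)$ with $z=\xi$ and $t=\der/\der w$. For each monomial $\kappa$ in the $y^{(i)}$ put
\[
P(f)=u_0\Big(f\kappa\exp\sum_i\eta_iw_i\Big)\in\C[\eta_1,\dots,\eta_r]\qquad(f\in R).
\]
By \eqref{inv3} we have $\sum_i\eta_iP(G(z_i)f)=0$. So the $\C(\eta)$-linear extension of $P$ kills the ideal of Lemma \ref{line2}, and the claim follows again.

Finally, use the elements of $\mathcal B$ as coordinates. Some monomial of degree $N$ is not killed by $u_0$. By the claim, its degree in the variables $\xi(x^{(1)}),\dots,\xi(x^{(r)})$ is at most $B_\xi$ for each $\xi\in\mathcal B$. Hence $N\le\sum_{\xi\in\mathcal B}B_\xi$.
\end{proof}

\section{The converse and the criterion}\label{secConv}

\begin{lem}\label{ideal}
Let $a\in\fl\setminus\fh$ preserve an open subspace $J\subset\fh$. Put
\[
I_l=\sum_{i\geq0}(\ad a)^iL_l,\qquad I=\bigcap_lI_l .
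\]
Then $I$ is a closed ideal of $L$, and $I_{\bar0}\subset\fh$. Moreover, there are a one-dimensional $L_0$-module $\chi$ of height $\le1$, a vector $w\in M(\chi)$ and an integer $l\geq 1$ such that the vectors $a^iw$, $i\ge0$, are linearly independent and killed by $L_l$.
\end{lem}

\begin{proof}
Each $I_l$ is open, hence closed, and is preserved by $\ad a$. The identity
\[
[b,(\ad a)^ic]=\sum_s(-1)^{i-s}\binom is(\ad a)^s\big[(\ad a)^{i-s}b,c\big]
\]
shows that $[L,I_l]\subset I_{l-1}$. So $I$ is a closed ideal. For large $l$ we have $\fl\cap L_l\subset J$, and then the even part of $I_l$ lies in $J$. Thus $P=L_0+I$ is an open subalgebra with even part $\fh$. By Chevalley's principle, $I_l\subset P$ for some $l\geq1$.

The space $P/L_0$ is purely odd, say of dimension $d$. Let $\chi$ be the dual of the top component $S^d(P/L_0)$ of its symmetric superalgebra. It is one-dimensional and killed by $L_1$.

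The top PBW quotient of $Y=U(P)\otimes_{U(L_0)}\chi$ is the trivial $L_0$-module. By reciprocity we get a morphism of $P$-modules
\[
Y\longrightarrow\Hom_{U(L_0)}(U(P),\C).
\]
It is injective, since any nonzero element of $Y$ can be multiplied by elements of $P$ so as to acquire a nonzero top component. Both sides have dimension $2^d$, so it is an isomorphism (compare \cite{BF}). The counit of $U(P)$ therefore gives a vector $0\ne w\in Y$ with $Pw=0$.

By the PBW theorem, $U(L)\otimes_{U(P)}\C w$ embeds in $M(\chi)=U(L)\otimes_{U(P)}Y$. Since $a$ is even and does not lie in $P$, the vectors $a^iw$ are linearly independent. They are killed by $I_l$, because $I_lw=0$ and $[a,I_l]\subset I_l$. Finally, $L_l\subset I_l$.
\end{proof}

\begin{prop}\label{unbounded}
Suppose that $L_0$ is not saturated, and let $\chi$ and $l$ be as in Lemma \ref{ideal}. If $r>\dim L_1/L_l$, then the space of singular vectors in $M(\chi)^{\otimes r}$ is infinite-dimensional.
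\end{prop}

\begin{proof}
Let $Z\subset M(\chi)^{\otimes r}$ be the subspace killed by $L_l$, and let $Z_p$ be its part of PBW degree $\le p$. The space $Z$ is a module over $\fn=L_1/L_l$, and $Z^{\fn}$ is the space of singular vectors. Put $q=\dim\fn$.

The vectors $a^{i_1}w\otimes\dots\otimes a^{i_r}w$ lie in $Z$. So there is $c>0$ with $\dim Z_p\ge cp^r$ for all large $p$.

On the other hand, $L_1$ lowers the PBW degree. So $Z_p$ is killed by $A^{p+1}$, where $A$ is the augmentation ideal of $U(\fn)$. It also follows that every nonzero submodule of $Z$ meets $Z^\fn$. Choose a linear projection $\pi:Z\to Z^\fn$. Then
\[
Z_p\longrightarrow\Hom\big(U(\fn)/A^{p+1},Z^\fn\big),\qquad z\longmapsto\big(y\mapsto\pi(yz)\big),
\]
is injective. Hence $\dim Z_p\le\binom{p+q}q\dim Z^\fn$. As $r>q$, the two estimates force $\dim Z^\fn=\infty$.
\end{proof}

\begin{theo}\label{main}
Let $L$ be a linearly compact Lie superalgebra and let $L_0$ be a fundamental subalgebra. The following conditions are equivalent.
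\begin{enumerate}
\item The subalgebra $L_0$ is saturated.
\item The characteristic variety $\Xi$ spans $\fd^*$.
\item For every $k$ there is a constant $C$ such that, for all $r$, every invariant $r$-linear operator between fields with fibres of height $\le k$ has order at most $Cr^2$.
\item For every $r$ and all finite-dimensional $L_0$-modules $V_1,\dots,V_r$ of height $\le1$, the singular vectors in $M(V_1)\otimes\dots\otimes M(V_r)$ form a finite-dimensional space.
\end{enumerate}
If they fail, then there is a one-dimensional $V$ of height $\le 1$ such that, for every large $r$, there are invariant operators of arbitrarily high order from $T(V)^{\otimes r}$ to tensor fields with finite-dimensional fibres.
\end{theo}

\begin{proof}
Proposition \ref{span} gives (1)$\Rightarrow$(2), Theorem \ref{bound} gives (2)$\Rightarrow$(3), and Remark \ref{dual} gives (3)$\Rightarrow$(4). Proposition \ref{unbounded} gives (4)$\Rightarrow$(1). Together with Remark \ref{dual} it also gives the last statement, with $V=\chi^*$.
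\end{proof}

In \cite{GLS} the superalgebra is graded, possibly with depth greater than one, and the fibres are irreducible modules over the component of degree zero. The criterion is the same in that setting.

\begin{cor}\label{graded}
Let $L=\prod_{j\ge-h}L_{[j]}$ be graded with finite-dimensional components, and suppose that $L_0=\prod_{j\ge0}L_{[j]}$ is fundamental. Consider fields whose fibres are irreducible $L_{[0]}$-modules, with $L_+=\prod_{j>0}L_{[j]}$ acting as zero. The invariant operators between such fields have bounded order in every arity if and only if $L_0$ is saturated.
\end{cor}

\begin{proof}
Some $L_k$ lies in $L_+$, so sufficiency follows from Theorem \ref{main}.

Suppose that $L_0$ is not saturated. The module $\chi$ of Lemma \ref{ideal} is killed by $L_+$, because $L_+$ acts nilpotently on $P/L_0$. So $M(\chi)^{\otimes r}$ is graded, and the degree of a homogeneous vector lies between its PBW degree and $h$ times its PBW degree. Repeat the proof of Proposition \ref{unbounded} with this degree and with $\fn=L_+/(L_+\cap L_l)$. For large $r$, the vectors killed by $L_+$ form an infinite-dimensional graded space. Each of its nonzero components contains an irreducible $L_{[0]}$-module, and these give operators of unbounded order.
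\end{proof}

\begin{ex}
Suppose that $\bar\fl\subset W_m$ contains one of the simple Lie algebras $W_m,S_m,H_m,K_m$. By \eqref{lead} a generic covector is characteristic, so the order is bounded. In the usual realizations \cite{K} of the infinite-dimensional series, $\bar\fl$ contains:
\begin{itemize}
\item $W_m$ for the series $W$, $HO$, $KO$, and for $S$ with odd variables;
\item $S_m$ for $S_m$ itself and for the series $SHO$ and $SKO$;
\item $H_m$ for the series $H$, and $K_m$ for the series $K$.
\end{itemize}
For the finite-dimensional series $m=0$, and there is nothing to check. This proves the conjecture of \cite{GLS}.

The criterion also decides non-simple cases. For $L=\C\,\der_x+\C[[x,y]]\,\der_y$ every covector is characteristic, so the order is bounded, although $L$ acts on the coordinate $x$ only by translations. For $L=\C\,\der_x+\C[[x]]\,\der_y$ we have $\Xi=\C\,dx$, and the order is unbounded.
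\end{ex}

Finally we turn to simple superalgebras. Call $a\in\fl$ \emph{exponentiable} if every open subspace of $L$ contains an open subspace preserved by $\ad a$. Then $\exp(\ad a)$ is a continuous automorphism of $L$, and these automorphisms generate the group of \emph{inner} automorphisms.

\begin{cor}\label{simple}
Let $L$ be simple and infinite-dimensional, and let $L_0$ be a proper open subalgebra. The conditions of Theorem \ref{main} hold if and only if $L_0$ contains all exponentiable elements. If $L_0$ is maximal, they hold if and only if $L_0$ is invariant under all inner automorphisms.
\end{cor}

\begin{proof}
A saturated subalgebra clearly contains all exponentiable elements. Conversely, let $a\in\fl\setminus\fh$ preserve an open subspace of $\fh$. The ideal $I$ of Lemma \ref{ideal} does not contain $a$, so it is zero. By Chevalley's principle every open subspace contains some $I_l$. Hence $a$ is exponentiable. This proves the first statement.

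If $L_0$ contains all exponentiable elements, it is invariant under inner automorphisms. If it is invariant, every exponentiable element normalizes it. A maximal open subalgebra of $L$ is its own normalizer, since it is not an ideal. This proves the second statement.
\end{proof}

The maximal open subalgebras that are invariant under inner automorphisms are listed by Cantarini and Kac \cite[Section 11]{CK}. Each of $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$ and $E(5,10)$ has exactly one. So each exceptional Lie superalgebra has exactly one primitive realization by vector fields in which Kirillov's theorem holds. In all its other primitive realizations there are invariant operators of fixed arity and arbitrarily high order.

\end{document}
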